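\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{bezout}{B\'ezout's theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}

\title{Bisecting measures with hyperplane arrangements via B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hubard and Karasev that $D$ hyperplanes suffice to bisect $nD$ measures in $\R^n$ when $n$ is a power of two. It rests on B\'ezout's theorem and complex conjugation.
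\end{abstract}

\maketitle

\section{Introduction}

An arrangement of hyperplanes in $\R^n$ is given by a list of nonconstant affine functions, and the sign of their product colors the space like a chessboard. A real polynomial $P$ \emph{bisects} a finite Borel measure $\mu$ on $\R^n$ if
\[
\mu\{P>0\}\le \frac{\mu(\R^n)}{2}\quad\text{and}\quad \mu\{P<0\}\le \frac{\mu(\R^n)}{2}.
\]
An arrangement bisects $\mu$ if the product of its affine functions does.

\begin{theorem}[Hubard and Karasev \cite{HK}]
\label{main}
Let $n$ be a power of two and let $D\ge 1$. For any finite Borel measures $\mu_1,\ldots,\mu_{nD}$ on $\R^n$, some arrangement of at most $D$ hyperplanes bisects all of them.
\end{theorem}

No regularity of the measures is assumed. As in \cite{HK}, where arrangements range over all of $(\Sp^n)^D$, a hyperplane may be listed more than once. If the measures vanish on hyperplanes, repetitions can be deleted in pairs.

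The case $D=1$ is the ham sandwich theorem, and the case $n=D=2$ is due to Barba and Schnider \cite{BS}. Hubard and Karasev approximate the measures by special ones, move these generically to a well separated position, and show that the parity of the number of bisecting arrangements survives the motion. Schnider \cite{Schnider}, in the plane, and Hubard and Sober\'on \cite{HS}, in general, made this argument elementary by analyzing the degenerations of a moving point set. The latter paper also shows that the conclusion fails for $n=3$ and $D=2$. Other proofs use relative equivariant obstruction theory \cite{BBKK}, or Euler classes over symmetric powers of real projective spaces together with a fixed point theorem for involutions \cite{Crabb}.

The proof below leaves the measures as they are, and needs no motion and no algebraic topology. We allow the hyperplanes to be \emph{complex} and replace the bisection conditions by polynomial equations of odd degree. B\'ezout's theorem gives an odd number of unordered solutions, so one of them is invariant under conjugation. Its hyperplanes need not be real, but this does no harm: a conjugate pair contributes a nonnegative factor $L\overline L$ to the product.

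The odd number behind the count is the one found in \cite{HK}. Obtaining real zeros of forms of odd degree by counting complex ones goes back at least to Behrend \cite{Behrend}. Combined with Weierstrass approximation, this is a known route to the Borsuk--Ulam theorem; see \cite[Chapter 4]{Pfister} and \cite{Sjogren}. Our contribution is to run that argument on products of complex affine functions, and to observe that the outcome is a real arrangement.

\section{Parametrization of complex arrangements}
\label{param}

Put $k=nD$. Let $V$ be the space of real polynomials of degree at most $D$ in $n$ variables, with the Euclidean norm of the coefficient vector, and let $S$ be its unit sphere. Call a nonzero polynomial, real or complex, \emph{split} if it is a product $A_1\cdots A_D$ of complex affine functions, constants being allowed.

Let $K$ be the set of split polynomials in $S$. It is compact, being the intersection of $S$ with the image of $(\Sp^{2n+1})^D$ under the continuous map
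\[
(A_1,\ldots,A_D)\mapsto \frac{A_1\cdots A_D}{\|A_1\cdots A_D\|}.
\]

Nonzero complex affine functions, up to scalars, form $\CP^n$. The symmetric group $\mathfrak S_D$ permutes the factors of $Y=(\CP^n)^D$, and by unique factorization its orbits correspond to the split polynomials up to scalars. The action is free outside the proper subvariety $\Sigma\subset Y$ of tuples with two equal entries.

\section{Approximation of odd maps}

Let $G_d$ be the finite-dimensional space of maps $g=(g_1,\ldots,g_k)\colon V\to\R^k$ whose components are real homogeneous polynomials of degree $d$ in the coefficients of $P\in V$. Such a map can also be evaluated at a complex polynomial $P$.

\begin{lemma}
\label{approx}
If $f\colon S\to\R^k$ is continuous and odd, and $\varepsilon>0$, then there are an odd $d$ and a map $g\in G_d$ with $|f-g|<\varepsilon$ on $S$.
\end{lemma}

\begin{proof}
The Weierstrass theorem gives a polynomial map $p$ with $|f-p|<\varepsilon$ on $S$. Since $f$ is odd, the same bound holds for $(p(P)-p(-P))/2$, whose monomials all have odd degree. Multiplying them by suitable powers of $\|P\|^2$ makes their degrees equal and changes nothing on $S$.
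\end{proof}

\section{Counting complex solutions}

We use the classical count of solutions of a generic system on $Y=(\CP^n)^D$, in the following form.

\begin{bezout}
Let $W$ be a complex vector space of polynomials in the coefficients of $A_1,\ldots,A_D$, all homogeneous of degree $d\ge1$ in each $A_j$. Assume that no point of $Y$ is a zero of all members of $W$. Then, for every $(F_1,\ldots,F_k)$ outside a proper algebraic subset of $W^k$, the system $F_1=\dots=F_k=0$ has exactly
\[
d^k\frac{k!}{(n!)^D}
\]
solutions in $Y$, and none of them lies in $\Sigma$.
\end{bezout}

The number is the coefficient of $h_1^n\cdots h_D^n$ in $(dh_1+\dots+dh_D)^k$; see \cite[Chapter IV, \S2.1]{Shafarevich}. Generic solutions are simple by Bertini's theorem \cite[Corollary III.10.9]{Hartshorne}, and they avoid $\Sigma$ because $\dim\Sigma<k$. Remark~\ref{direct} recalls a direct proof in the case that we need.

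Dividing the count by $D!$ produces $d^kN(n,D)$, where
\[
N(n,D)=\frac{(nD)!}{D!\,(n!)^D}
\]
is the number of partitions of $nD$ objects into $D$ unlabeled groups of size $n$.

\begin{lemma}
\label{odd}
For $n$ a power of two, the integer $N(n,D)$ is odd.
\end{lemma}

\begin{proof}
Cancelling the factors $n,2n,\ldots,Dn$ of $(nD)!$ against $D!\,n^D$ gives
\[
N(n,D)=\prod_{j=1}^{D}\prod_{r=1}^{n-1}\frac{jn-r}{r}.
\]
For $0<r<n$, the numbers $r$ and $jn-r$ are divisible by the same powers of two.
\end{proof}

\begin{lemma}
\label{real}
Let $n$ be a power of two and let $d$ be odd. The maps $g\in G_d$ that have a zero in $K$ are dense in $G_d$.
\end{lemma}

\begin{proof}
Let $W$ consist of the polynomials $q(A_1\cdots A_D)$, where $q$ is a complex form of degree $d$ in the coefficients of its argument. They are homogeneous of degree $d$ in each $A_j$. They have no common zero in $Y$, because the product $A_1\cdots A_D$ has a nonzero coefficient. Hence the conclusion of B\'ezout's theorem holds for the system
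\[
g_1(A_1\cdots A_D)=\dots=g_k(A_1\cdots A_D)=0
\]
whenever the coefficients of $g$ avoid the zeros of a certain nonzero complex polynomial. Such a polynomial cannot vanish on a nonempty open set of real points, so the conclusion holds for a dense set of $g\in G_d$.

Fix such a $g$. The group $\mathfrak S_D$ acts freely on the solutions, so up to scalars there are exactly $d^kN(n,D)$ split polynomials $P$ with $g(P)=0$. This number is odd by Lemma~\ref{odd}. Since $g$ is real, complex conjugation is an involution of this set, and so it has a fixed point: a split $P$ with $g(P)=0$ and $\overline P$ proportional to $P$. Dividing $P$ by one of its nonzero coefficients makes it real, and then $P/\|P\|$ is a zero of $g$ in $K$.
\end{proof}

\begin{corollary}
\label{bu}
If $n$ is a power of two, every continuous odd map $f\colon S\to\R^k$ has a zero in $K$.
\end{corollary}

\begin{proof}
Given $\varepsilon>0$, Lemmas~\ref{approx} and~\ref{real} provide a map $g$ that has a zero in $K$ and satisfies $|f-g|<\varepsilon$ on $S$. Thus the infimum of $|f|$ on the compact set $K$ is zero.
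\end{proof}

\section{Proof of the Theorem}

For $i=1,\ldots,k$ put
\[
C_i=\bigl\{P\in S:\ \mu_i\{P>0\}\le \mu_i(\R^n)/2\bigr\}.
\]
This set is closed: if $P_m\to P$, then $\mu_i\{P>0\}\le\liminf\mu_i\{P_m>0\}$ by Fatou's lemma. For every $P\in S$, at least one of $P$ and $-P$ belongs to $C_i$, and both do exactly when $P$ bisects $\mu_i$. Therefore the continuous odd function
\[
f_i(P)=\dist(P,C_i)-\dist(-P,C_i)
\]
vanishes exactly when $P$ bisects $\mu_i$. By Corollary~\ref{bu}, some $P\in K$ bisects all the measures.

Write $P=cL_1\cdots L_r$, where $r\le D$ and each $L_j$ is a nonconstant complex affine function, scaled so that the first nonzero coefficient of its linear part is $1$. Since $P$ is real and this factorization is unique, $c$ is real and the non-real factors come in conjugate pairs. Take real parts of the factors:
\[
Q=c\,(\re L_1)\cdots(\re L_r).
\]
This keeps the real factors and replaces each pair $L\overline L=|L|^2$ by $(\re L)^2$. Consequently
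\[
\{Q>0\}\subseteq\{P>0\}\quad\text{and}\quad\{Q<0\}\subseteq\{P<0\},
\]
so $Q$ bisects all the measures too. The nonconstant real affine functions $\re L_1,\ldots,\re L_r$ give the required arrangement. \qed

\begin{remark}
\label{direct}
For completeness, here is the standard proof of the B\'ezout count used in Lemma~\ref{real}. It works for all $n$ and $d$. Let $G$ be the complexification of $G_d$, and let
\[
I=\{(g,A)\in G\times Y:\ g(A_1\cdots A_D)=0\}.
\]
Each $A\in Y$ imposes $k=\dim Y$ independent linear conditions on $g$, so $I$ is smooth and $\dim I=\dim G$. The projection $I\to G$ is proper. Its critical values, together with the image of the part of $I$ lying over $\Sigma$, form an algebraic set $E$, and $E\ne G$ by Sard's theorem and a dimension count. The projection is thus a covering over the connected set $G\setminus E$, and it suffices to count the solutions for one $g\notin E$.

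Take $dk$ points $v_{i\ell}\in\R^n$, any $n+1$ of them affinely independent, and put $g_i(P)=P(v_{i1})\cdots P(v_{id})$. Each $A_j$ vanishes at no more than $n$ of the points. A solution therefore amounts to choosing one point $v_{i\ell}$ for each $i$ and dealing the $k$ chosen points to $A_1,\ldots,A_D$, with $n$ points to each. This can be done in $d^kk!/(n!)^D$ ways. No solution lies in $\Sigma$, and near each solution the system consists, up to nonvanishing factors, of $k$ independent linear equations $A_j(v_{i\ell})=0$. Hence $g\notin E$.

This example is the algebraic counterpart of the well separated measures in \cite{HK}. Over $\C$ the degenerate systems do not disconnect the parameter space, which is why they never have to be examined.
\end{remark}

\end{document}
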